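\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\HH}{\mathcal H}
\newcommand{\RR}{\mathcal R}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\title{Short Proofs for Polychromatic Colorings of $t$-tuples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Smorodinsky recently showed that the pairs of a finite planar point set can be $k$-colored so that all colors appear in each disc with at least $Ck$ points, for an absolute constant $C$. More generally, he obtained the threshold $O_t(k^{1/(t-1)})$ for $t$-tuples and pseudo-discs, and the threshold $O_{d,t}(k^{1/(t-d)})$ for $t$-tuples in shrinkable hypergraphs of VC-dimension at most $d<t$. We give short proofs of both theorems, with explicit constants. For pairs the threshold becomes $(1+o(1))k$, and the second theorem turns out to hold without shrinkability.

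For pseudo-discs, we label the points greedily by points of a finite affine plane and color each pair by its slope. For bounded VC-dimension, we take the color classes to be inclusion-minimal nets, one after another. The two proofs quote only the planarity of Delaunay graphs and the Sauer--Shelah lemma, respectively.
\end{abstract}

\section{Introduction}

Let $H=(V,E)$ be a finite hypergraph. The members of $\binom Vt$ are called \emph{$t$-tuples}, whether or not they are hyperedges. Write $f_H(t,k)$ for the least $f$ such that the $t$-tuples can be $k$-colored with all $k$ colors occurring inside each hyperedge of size at least $f$. Such a coloring is called \emph{polychromatic}. For a class $\HH$, the supremum of $f_H(t,k)$ over $H\in\HH$ is denoted by $f_\HH(t,k)$. In the geometric examples, $V$ is a finite point set $P$ and the hyperedges are the sets $P\cap R$, where $R$ ranges over a family $\RR$ of regions.

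The case $t=1$ grew out of Pach's question on decomposing multiple coverings~\cite{Pach}. Halfplanes have threshold $2k-1$~\cite{SY}, whereas unit discs have no finite threshold even for two colors~\cite{PP}. Ackerman, Keszegh, and P\'alv\"olgyi~\cite{AKP} began the study of larger $t$ in geometric hypergraphs. Biniaz et al.~\cite{BDMSSS} then found thresholds exponential in $k$ for pairs in discs and pseudo-discs, and for $(d+1)$-tuples in shrinkable hypergraphs of VC-dimension $d$. (\emph{Shrinkable} means that each hyperedge contains hyperedges of all smaller positive sizes.)

Smorodinsky~\cite{Smo} brought these thresholds down to linear ones. His proof for pseudo-discs enlarges the family by Pinchasi's topological shrinking lemma~\cite{Pinchasi}, orders the points using the sparsity of shallow pairs, and colors each forward neighborhood by repeated use of the $\eps$-net theorem~\cite{HW}. His proof for bounded VC-dimension combines a shadow inequality obtained by compression, random sampling, Hall's theorem, a VC-dimension bound for hypergraphs of tuples~\cite{AJKSY}, and again the $\eps$-net theorem. Of these steps, only the sparsity of shallow pairs is used below, and we include its proof.

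\paragraph{Our results.}
Closed Jordan regions form a family of \emph{pseudo-discs} if no two of their boundaries share more than two points. Discs are an example. Let $\HH_{\mathrm{pd}}$ be the class of hypergraphs defined by a finite planar point set and such a family. The following is Theorem~1 of~\cite{Smo}, with an explicit constant.

\begin{theorem}\label{thm:pd}
For all integers $t,k\geq2$,
\[
 f_{\HH_{\mathrm{pd}}}(t,k)\leq 34\,t^2\,k^{1/(t-1)}.
\]
Moreover, $f_{\HH_{\mathrm{pd}}}(2,k)\leq q+1$ for every prime power $q\geq\max\{k,18\}$.
\end{theorem}

By the prime number theorem, the second bound gives $f_{\HH_{\mathrm{pd}}}(2,k)\leq(1+o(1))k$. The next statement is Theorem~2 of~\cite{Smo} with the hypothesis of shrinkability removed.

\begin{theorem}\label{thm:vc}
Let $t>d\geq1$ and $k\geq2$ be integers. Every finite hypergraph $H$ of VC-dimension at most $d$ satisfies
\[
 f_H(t,k)\leq\left\lceil(2t^tk)^{1/(t-d)}\right\rceil.
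\]
\end{theorem}

\paragraph{Proof outline.}
Earlier work~\cite{AKP,BDMSSS} derives tuple colorings from polychromatic vertex colorings, which do not exist for discs. We start instead from a weaker kind of vertex coloring that does exist: with $O(m)$ labels, one can arrange that each pseudo-disc with at least $m$ points sees $m$ different labels. These are the \emph{colorful} colorings of Aloupis et al.~\cite{ACCLS}; see also~\cite{HKS}. Take $m=q+1$, and let the labels be the points of the plane $\F_q^2$. Any $q+1$ points of this plane determine every slope, so coloring pairs by slope is polychromatic. For larger tuples, lines are replaced by graphs of polynomials.

The use of parallel classes to color complete graphs is classical (see, e.g., Erd\H os and Gy\'arf\'as~\cite{EG}), and the polynomial version rests on the interpolation property behind Reed--Solomon codes~\cite{RS}. Our observation is that composing these colorings with a colorful labeling proves Theorem~\ref{thm:pd}.

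For Theorem~\ref{thm:vc}, we remove nets one at a time, as is done locally in~\cite{Smo}, but we do so globally and ask only that each net be inclusion-minimal. As with minimal transversals~\cite{Berge}, each tuple of such a net is the only one in some hyperedge. The Sauer--Shelah lemma then shows that the net uses just $O(m^d)$ of the $\binom mt$ tuples in any $m$-set.

Section~\ref{sec:pairs} treats pairs, and Section~\ref{sec:tuples} completes the proof of Theorem~\ref{thm:pd}. Section~\ref{sec:vc}, which is independent of both, proves Theorem~\ref{thm:vc}.

\section{Coloring pairs with respect to discs and pseudo-discs}\label{sec:pairs}

Fix a family $\RR$ of pseudo-discs and an integer $m\geq2$. The only geometric input, which is also used in~\cite{Smo}, is the following theorem of Buzaglo, Pinchasi, and Rote~\cite{BPR} (see also~\cite{KP}). For a finite point set $Y$, the \emph{Delaunay graph}, whose edges are the two-element sets of the form $Y\cap R$ with $R\in\RR$, is planar. In particular, it has at most $3|Y|$ edges.

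For a finite point set $P$, let $G(P)$ be the graph on $P$ in which $u$ and $v$ are adjacent if $u,v\in R$ for some $R\in\RR$ with $|P\cap R|\leq m$. The first lemma is the usual Clarkson--Shor estimate~\cite{CS}, as in~\cite{HKS,Smo}.

\begin{lemma}\label{lem:degree}
If $P\neq\emptyset$, then $G(P)$ has a vertex of degree less than $17m$.
\end{lemma}

\begin{proof}
Form $Y\subseteq P$ by keeping the points independently, each with probability $1/m$. An edge $uv$ of $G(P)$, witnessed by $R$, is a Delaunay edge of $Y$ if $u$ and $v$ are kept and the other points of $P\cap R$ are not. This has probability at least $m^{-2}(1-1/m)^{m-2}\geq1/(\mathrm e m^2)$. Hence
\[
 \frac{|E(G(P))|}{\mathrm e m^2}\leq3\,\E|Y|=\frac{3|P|}{m},
\]
and the average degree of $G(P)$ is at most $6\mathrm e m<17m$.
\end{proof}

Greedy coloring now gives the colorful labeling; this argument goes back to~\cite{ACCLS}.

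\begin{lemma}\label{lem:labels}
Let $L$ be a set of at least $17m$ labels. Every finite point set $P$ can be labeled by elements of $L$ so that, for each $R\in\RR$, at least $\min\{|P\cap R|,m\}$ different labels occur on $P\cap R$.
\end{lemma}

\begin{proof}
We use induction on $|P|$, the empty set being trivial. Choose $p$ of degree less than $17m$ in $G(P)$. Label $P\setminus\{p\}$ by induction, and give $p$ a label carried by none of its neighbors in $G(P)$.

Let $R\in\RR$. If $p\notin R$ or $|P\cap R|>m$, then the points of $P\setminus\{p\}$ already supply the required number of labels. Otherwise, the points of $P\cap R$ other than $p$ have distinct labels by induction, and they are all neighbors of $p$. So all labels on $P\cap R$ are distinct.
\end{proof}

\paragraph{Coloring by slopes.}
Let $q\geq\max\{k,18\}$ be a prime power and put $m=q+1$. Since $17m\leq q^2$, we can label $P$ as in Lemma~\ref{lem:labels} with $L=\F_q^2$. A pair with labels $(x,y)$ and $(x',y')$, where $x\neq x'$, receives the color
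\[
 \frac{y-y'}{x-x'}\in\F_q.
\]
The remaining pairs receive any color.

Suppose that $|P\cap R|\geq q+1$, and let $a\in\F_q$. At least $q+1$ different labels occur on $P\cap R$, and the $q$ lines of slope $a$ cover $\F_q^2$. Two of these labels therefore lie on the same line, and the corresponding pair has color $a$. After merging the $q$ colors into $k$, we obtain $f_{\HH_{\mathrm{pd}}}(2,k)\leq q+1$.

\section{From pairs to larger tuples}\label{sec:tuples}

The same labeling works for every $t$.

\begin{proof}[Proof of Theorem~\ref{thm:pd}]
The second assertion was proved above. For the first, let $q$ be the least power of two with $q\geq\max\{17t,k^{1/(t-1)}\}$, and put $m=(t-1)q+1$. Then
\[
 m\leq tq\leq34\,t^2k^{1/(t-1)}
 \qquad\text{and}\qquad
 17m\leq17tq\leq q^2.
\]
Label $P$ as in Lemma~\ref{lem:labels} with $L=\F_q^2$.

The colors are the $q^{t-1}\geq k$ polynomials over $\F_q$ of degree less than $t$ with constant term zero. If the labels of a $t$-tuple have distinct first coordinates, they lie on the graph of a unique polynomial $h$ of degree less than $t$, and we color the tuple by $h-h(0)$. The remaining tuples receive any color.

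Suppose that $|P\cap R|\geq m$, and let $g$ be a color. More than $(t-1)q$ different labels occur on $P\cap R$, and the $q$ graphs $y=g(x)+c$, $c\in\F_q$, cover $\F_q^2$. One graph therefore contains $t$ of these labels. Distinct points of a graph have distinct first coordinates, so the corresponding $t$-tuple in $P\cap R$ has color $g$. Merging the colors into $k$ gives $f_{\HH_{\mathrm{pd}}}(t,k)\leq m$.
\end{proof}

\section{Arbitrary hypergraphs of bounded VC-dimension}\label{sec:vc}

Let $H=(V,E)$. The \emph{traces} on a set $X\subseteq V$ are the sets $e\cap X$ with $e\in E$, and the \emph{VC-dimension} of $H$ is the maximum size of a set all of whose subsets are traces on it. If the VC-dimension is at most $d$, then by the Sauer--Shelah lemma~\cite{Sauer,Shelah} the number of traces on an $m$-element set is at most
\[
 \sum_{i=0}^d\binom mi\leq m^d+1\leq2m^d.
\]
Given $m\geq t$, call a family $N\subseteq\binom Vt$ a \emph{net} if each hyperedge of size at least $m$ contains a member of $N$. A net is \emph{minimal} if no proper subfamily of it is a net.

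\begin{lemma}\label{lem:minimal}
Let $N$ be a minimal net and let $X\subseteq V$. The number of members of $N$ contained in $X$ is at most the number of traces on $X$.
\end{lemma}

\begin{proof}
For $T\in N$, the family $N\setminus\{T\}$ is not a net, so some hyperedge $e_T$ contains $T$ and no other member of $N$. If $T\subseteq X$, then $T$ is the only member of $N$ contained in $e_T\cap X$. Thus $T\mapsto e_T\cap X$ is injective on the members of $N$ contained in $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vc}]
Let $m=\lceil(2t^tk)^{1/(t-d)}\rceil$. Then $m\geq t$ and
\[
 \binom mt\geq\left(\frac mt\right)^t\geq2km^d.
\]
We choose $k$ pairwise disjoint minimal nets in turn. Suppose that $i<k$ of them have been chosen. By Lemma~\ref{lem:minimal}, together they use at most $2im^d<\binom mt$ tuples of any $m$-element subset of $V$. Every set of at least $m$ vertices therefore contains an unused tuple. So the unused tuples form a net, and we take a minimal net inside it as the next one.

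Give the $j$th net color $j$, and give the leftover tuples color $1$. Each hyperedge of size at least $m$ then contains all $k$ colors.
\end{proof}

\section{Discussion and open problems}

\paragraph{Packing tuple nets.}
An $\eps$-$t$-net~\cite{AJKSY} of an $n$-vertex hypergraph is a net in the above sense with $m=\lceil\eps n\rceil$. Hence, once $\eps n$ is large enough, every hypergraph of VC-dimension at most $d<t$ has $\Omega_{d,t}((\eps n)^{t-d})$ pairwise disjoint $\eps$-$t$-nets. This was shown in~\cite{Smo} for shrinkable hypergraphs.

\paragraph{Balls in higher dimensions.}
For balls in $\mathbb R^D$, the thresholds of~\cite{Smo} are polynomial when $t>D+1$, while those of~\cite{BDMSSS} are exponential but hold already for $t=\lfloor(D+3)/2\rfloor$. Smorodinsky asks whether his shadow criterion reaches the smaller value. We do not decide this, but minimal nets give a polynomial threshold there directly.

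\begin{corollary}\label{cor:balls}
Fix $D\geq2$ and $t\geq\lfloor(D+3)/2\rfloor$. There is a constant $c=c(D,t)$ such that $f_H(t,k)=O_{D,t}(k^c)$ for all hypergraphs $H$ defined by points and balls in $\mathbb R^D$.
\end{corollary}

\begin{proof}
By Clarkson and Shor~\cite{CS}, halfspaces cut off $O_{D,t}(n^{\lfloor(D+1)/2\rfloor})$ subsets of size $t$ from $n$ points in $\mathbb R^{D+1}$. Lifting to the paraboloid shows that balls cut $O_{D,t}(n^{t-1})$ subsets of size $t$ out of $n$ points in $\mathbb R^D$. So we can fix $s=s(D,t)\geq2$ such that every set of $ts$ points has fewer than $s^t$ traces of size $t$.

Suppose that a minimal net $N$ contains all $s^t$ transversals of disjoint $s$-element sets $A_1,\ldots,A_t$. For such a transversal $T$, take $e_T$ as in the proof of Lemma~\ref{lem:minimal}. Then $e_T\cap\bigcup_iA_i=T$, because a further point could be swapped into $T$ to give a second member of $N$ in $e_T$. This produces $s^t$ traces of size $t$, contrary to the choice of $s$.

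By a theorem of Erd\H os~\cite{Erdos}, a $t$-uniform hypergraph on $m$ vertices with no complete $t$-partite subhypergraph with parts of size $s$ has $O_{s,t}(m^{t-1/c})$ edges, where $c=s^{t-1}$. A minimal net thus uses $O_{D,t}(m^{t-1/c})$ tuples of any $m$-set. The greedy choice in the proof of Theorem~\ref{thm:vc} now yields $k$ disjoint nets when $m$ is a sufficiently large constant multiple of $k^c$.
\end{proof}

\paragraph{Open problems.}
The main question left in~\cite{Smo} remains open: the threshold for pairs and discs lies between $\Omega(\sqrt k)$ and $O(k)$. A better coloring of the labels alone will not close this gap. Indeed, suppose that the pairs of $n\geq2m$ labels are $k$-colored so that every $m$ labels span all colors. By Tur\'an's theorem each color class has at least $n^2/(4m)$ pairs, and so $k\leq2m$. It would also be interesting to know whether the exponent in Corollary~\ref{cor:balls} can be taken to be $1$, as it can for $D=2$.

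\begin{thebibliography}{99}
\small

\bibitem{AKP}
E.~Ackerman, B.~Keszegh, and D.~P\'alv\"olgyi.
Coloring Delaunay-edges and their generalizations.
\emph{Comput. Geom.} 96 (2021). arXiv:1806.03931.

\bibitem{AJKSY}
N.~Alon, B.~Jartoux, C.~Keller, S.~Smorodinsky, and Y.~Yuditsky.
The $\eps$-$t$-net problem.
\emph{Discrete Comput. Geom.} 68 (2022). arXiv:2003.07061.

\bibitem{ACCLS}
G.~Aloupis, J.~Cardinal, S.~Collette, S.~Langerman, and S.~Smorodinsky.
Coloring geometric range spaces.
\emph{Discrete Comput. Geom.} 41 (2009), 348--362.

\bibitem{Berge}
C.~Berge.
\emph{Hypergraphs: Combinatorics of Finite Sets}. North-Holland, 1989.

\bibitem{BDMSSS}
A.~Biniaz, J.-L.~De Carufel, A.~Maheshwari, M.~Smid, S.~Smorodinsky, and M.~Stojakovi\'c.
Polychromatic coloring of tuples in hypergraphs.
In \emph{Proc. SoCG 2025}, LIPIcs 332, article 19. Full version: arXiv:2503.22449.

\bibitem{BPR}
S.~Buzaglo, R.~Pinchasi, and G.~Rote.
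Topological hypergraphs.
In \emph{Thirty Essays on Geometric Graph Theory}, Springer, 2013, 71--81.

\bibitem{CS}
K.~L.~Clarkson and P.~W.~Shor.
Applications of random sampling in computational geometry, II.
\emph{Discrete Comput. Geom.} 4 (1989), 387--421.

\bibitem{Erdos}
P.~Erd\H os.
On extremal problems of graphs and generalized graphs.
\emph{Israel J. Math.} 2 (1964), 183--190.

\bibitem{EG}
P.~Erd\H os and A.~Gy\'arf\'as.
Split and balanced colorings of complete graphs.
\emph{Discrete Math.} 200 (1999), 79--86.

\bibitem{HW}
D.~Haussler and E.~Welzl.
$\eps$-nets and simplex range queries.
\emph{Discrete Comput. Geom.} 2 (1987), 127--151.

\bibitem{HKS}
E.~Horev, R.~Krakovski, and S.~Smorodinsky.
Conflict-free coloring made stronger.
In \emph{Proc. SWAT 2010}. arXiv:1006.2926.

\bibitem{KP}
B.~Keszegh and D.~P\'alv\"olgyi.
Aligned plane drawings of the generalized Delaunay-graphs for pseudo-disks.
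arXiv:1806.04217.

\bibitem{Pach}
J.~Pach.
Decomposition of multiple packing and covering.
In \emph{2.~Kolloquium \"uber Diskrete Geometrie}, Salzburg, 1980, 169--178.

\bibitem{PP}
J.~Pach and D.~P\'alv\"olgyi.
Unsplittable coverings in the plane.
\emph{Adv. Math.} 302 (2016), 433--457.

\bibitem{Pinchasi}
R.~Pinchasi.
A finite family of pseudodiscs must include a ``small'' pseudodisc.
\emph{SIAM J. Discrete Math.} 28 (2014), 1930--1934.

\bibitem{RS}
I.~S.~Reed and G.~Solomon.
Polynomial codes over certain finite fields.
\emph{J. Soc. Indust. Appl. Math.} 8 (1960), 300--304.

\bibitem{Sauer}
N.~Sauer.
On the density of families of sets.
\emph{J. Combin. Theory Ser. A} 13 (1972), 145--147.

\bibitem{Shelah}
S.~Shelah.
A combinatorial problem; stability and order for models and theories in infinitary languages.
\emph{Pacific J. Math.} 41 (1972), 247--261.

\bibitem{Smo}
S.~Smorodinsky.
Improved bounds on polychromatic colorings of $t$-tuples.
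arXiv:2611.37720, 2026.

\bibitem{SY}
S.~Smorodinsky and Y.~Yuditsky.
Polychromatic coloring for half-planes.
\emph{J. Combin. Theory Ser. A} 119 (2012), 146--154.

\end{thebibliography}
\end{document}
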